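# A one-step proof of the Nagai–Terashima formula for Alexander polynomials of two-bridge links

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nagai and Terashima proved that the Alexander polynomial of a two-bridge link is an explicit signed power of $t$ times a specialization of a cluster $F$-polynomial. We prove their theorem, including the exact sign and power, from the definition of mutation and the skein relation. The proof is one induction that adds one crossing at a time. It treats knots, links and all positive continued fractions together.

## 1. Known results and what is new

Lee and Schiffler [LS] obtained the Jones polynomial of a two-bridge link from a type $A$ cluster variable. Nagai and Terashima [NT, §4.4] then did the same for the Alexander polynomial. Their result is Theorem A below. I know of three routes to results of this kind.

1. The proof in [NT] uses a path expansion of the cluster variable, six two-step recursions for $F$-polynomials, and a theorem on crossing signs proved by case analysis. A double induction with many parity cases follows. A separate mirror-image argument covers fractions with odd numerator and denominator.
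2. Yacavone [Y] proves a HOMFLY analogue by an induction over even continued fractions, with cases according to their sign patterns. The Alexander corollary uses a different labelling of the variables, and states its monomial factor through the leading term of the Alexander polynomial.
3. Bazier-Matte and Schiffler [BS1, BS2] treat all prime links, using Kauffman's state sum and submodule lattices over Jacobian algebras. They work up to a signed power of $t$. Mészáros, Musiker, Sherman-Bennett and Vidinas [MMSV] obtain such results through dimer lattices. These theorems are much more general and need correspondingly more machinery.

**What is new** is the proof, and especially the invariant $(*)$ of Section 5. We read the three vertices of each triangle in cyclic order. Left and right steps then become the same step, which reduces to two one-line identities. No expansion formula, state sum, lattice, change of continued fraction or mirror argument is needed. The normalizing factor comes out in a closed form (Theorem B), and one telescoping sum identifies it with the factor in [NT].

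The only theorem we assume is the existence of the Alexander–Conway polynomial [C].

Several ingredients have precedents. Two-term recursions like Lemma 1 are well known [MW, KY]. Computing link polynomials along Farey triangles is due to Yamada (see [KW]). Orientations of rational links are tracked by permutations in [QYA]. Our signs $\chi_j$ are the under/over rule of [BS1], written in terms of parity. The rule (4) is a coloured version of the Burau representation, whose relation to $q$-continued fractions appears in [MOV]. Everything we use from these ideas is proved here.

## 2. Definitions and statement

The conventions are those of [NT]. Let $0<p/q<1$ be reduced, and fix any expansion

$$\frac pq=\cfrac1{a_1+\cfrac1{\ddots+\cfrac1{a_n}}}$$

with positive integers $a_k$. Put $N=a_1+\dots+a_n-1$ and form the word with $n$ blocks

$$w_0w_1\cdots w_N=R^{a_1}L^{a_2}R^{a_3}\cdots .$$

### Triangles

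Define triples of fractions $T_j=(\lambda_j,v_j,\rho_j)$ for $0\le j\le N$. Start with $T_0=(\frac01,\frac11,\frac10)$, and put

$$(\lambda_{j+1},\rho_{j+1})=\begin{cases}(\lambda_j,v_j)&\text{if }w_j=R,\\ (v_j,\rho_j)&\text{if }w_j=L.\end{cases}$$

The *apex* $v_j$ is always the mediant of the *base* $\{\lambda_j,\rho_j\}$: add the numerators and add the denominators. The apexes at the ends of the blocks obey the usual recursion for convergents, so $v_N=p/q$.

The triangles $T_1,\dots,T_N$, stacked upwards, form the *ancestral triangle*. Their vertices $\lambda_j$ lie on its left boundary and their vertices $\rho_j$ on its right boundary.

Reducing numerator and denominator modulo 2 gives three classes $\frac01,\frac11,\frac10$, each the mediant of the other two. Hence:

> Each $T_j$ has one vertex of each class, and $v_{j+1}$ has the class of the vertex dropped from $T_j$. $\qquad$ (P)

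We call one class *bad*: the class $\frac01$ if $pq$ is odd, and the class $\frac11$ if $pq$ is even. The other two classes are *good*. In particular $p/q$ is good.

### The $F$-polynomial

Take the quiver on $1,\dots,N$ which has, for $1\le j<N$, an arrow $j+1\to j$ if $w_j=R$ and an arrow $j\to j+1$ if $w_j=L$. Give it principal coefficients $y_1,\dots,y_N$ [FZ], and mutate at $1,2,\dots,N$ in this order. Then $F(y_1,\dots,y_N)$ is the last cluster variable obtained, with all initial cluster variables set to 1.

### The link

Take four horizontal strands in positions $1,2,3,4$ from top to bottom. Cap them on the left in the pairs $(12)(34)$. Insert one crossing for each letter, from left to right:

- At $R$, positions 2 and 3 are exchanged, and the over-strand goes from 3 to 2.
- At $L$, positions 1 and 2 are exchanged, and the over-strand goes from 1 to 2.

Close on the right by $(12)(34)$ if $w_N=R$, and by $(14)(23)$ if $w_N=L$. This is the two-bridge link $K$. Orient it so that the over-strand of the first crossing runs rightwards. If $K$ has two components, let the under-strand of that crossing run leftwards.

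Put $s=t^{1/2}$ and $z=s-s^{-1}$. The Alexander polynomial is normalized by

$$\Delta_{\text{unknot}}=1,\qquad \Delta_{L_+}-\Delta_{L_-}=z\,\Delta_{L_0}.$$

A crossing is positive if the under-strand runs from right to left when the over-strand points up. Applying the skein relation to a curl shows that $\Delta=0$ for the two-component unlink.

### The constants of Nagai and Terashima

The *Seifert path* runs along edges from $p/q$ to $\frac01$ or $\frac11$, through good vertices with decreasing denominators. Thus it goes from a good apex $v_j$ to the unique good end of the base of $T_j$.

The *fan* $\Phi_k$ consists of the $T_j$ with $j\ge1$ whose letter $w_j$ lies in the $k$-th block. Its *bottom edge* is the base of its first triangle. The fan $\Phi_1$ has $a_1-1$ triangles, possibly none, and its bottom edge is $\{\frac01,\frac11\}$. Call $k$ *marked* if the bottom edge of $\Phi_k$ lies on the Seifert path.

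If $T_j$ is the $i$-th triangle of $\Phi_k$, put

$$e_j=\begin{cases}(-1)^i&\text{if $k$ is marked},\\ 1&\text{if $k$ is unmarked and $\Phi_k$ lies left ($k$ odd) or right ($k$ even) of the path},\\ (-1)^{i-1}&\text{otherwise.}\end{cases}$$

Put $t_1=(-1)^{pq}$. For $k\ge2$, put $t_k=-t_{k-1}$ if $k$ is marked and $t_k=t_{k-1}$ otherwise. Finally, let

$$d(k)=\begin{cases}a_k-1&\text{if }t_k=(-1)^k,\\ t_k&\text{if $k$ is marked},\\ 1&\text{otherwise},\end{cases}$$

$$d=-\frac12\sum_{k=1}^n d(k),\qquad \epsilon=(-1)^{\,n+\sum_{k\text{ even}}a_k-pq}.$$

**Theorem A** (Nagai–Terashima). $\quad\Delta_K=\epsilon\,t^{d}\,F(-t^{e_1},\dots,-t^{e_N}).$

We first prove it in a form that mentions neither fans nor paths.

**Theorem B.** *Let $\chi_j=1$ if $v_j$ is good and $\chi_j=-1$ if it is bad. Let $\theta=-1$ if $\lambda_N$ is bad and $\theta=1$ if $\rho_N$ is bad. Let $\ell$ be the number of letters $L$ among $w_0,\dots,w_{N-1}$. Then*

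$$\Delta_K=-t_1(-1)^{\ell}\;t^{\frac14(t_1-\theta)-\frac12(\chi_1+\dots+\chi_N)}\;F(-t^{\chi_1},\dots,-t^{\chi_N}).$$

Section 6 shows that the two formulas agree factor by factor.

## 3. One mutation

**Lemma 1.** *We have $F=A_N+B_N$, where $(A_0,B_0)=(1,0)$ and*

$$(A_{j+1},B_{j+1})=\begin{cases}\bigl(A_j,\ y_{j+1}(A_j+B_j)\bigr)&\text{if }w_j=R,\\ \bigl(A_j+B_j,\ y_{j+1}B_j\bigr)&\text{if }w_j=L.\end{cases}\tag{1}$$

*Proof.* We recall mutation at a vertex $j$ whose coefficient $u_j$ is a monomial with nonnegative exponents.

- The variable $X_j$ is replaced by $\bigl(\prod_{j\to i}X_i+u_j\prod_{i\to j}X_i\bigr)/X_j$.
- The coefficient at $i$ is multiplied by $u_j$ for each arrow $j\to i$, and $u_j$ is inverted.
- An arrow $h\to i$ is added for each path $h\to j\to i$. The arrows at $j$ are then reversed, and 2-cycles are cancelled.

Rename the vertex $j$ as $v_j$. Add vertices $\frac01,\frac11$ with variable 1, and arrows $\frac11\to v_1\to\frac01$. These two vertices are never mutated, so they do not affect $F$.

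We claim that, just before the mutation at $v_j$, the arrows meeting $v_j,\dots,v_N$ are the original arrows among these vertices together with

$$\rho_j\to v_j\to\lambda_j .$$

This holds for $j=1$. If $w_j=R$, there is an arrow $v_{j+1}\to v_j$, and the mutation produces $v_j\to v_{j+1}\to\lambda_j$. If $w_j=L$, there is an arrow $v_j\to v_{j+1}$, and the mutation produces $\rho_j\to v_{j+1}\to v_j$. This proves the claim.

Consequently the coefficients used in the successive mutations are $u_1=y_1$, and then $u_{j+1}=y_{j+1}$ if $w_j=R$ and $u_{j+1}=y_{j+1}u_j$ if $w_j=L$. All have nonnegative exponents. Write $f(v_j)$ for the new variable at $v_j$, with the initial variables set to 1, and put $f(\frac01)=f(\frac11)=1$. The exchange relation reads

$$f(v_j)=f(\lambda_j)+u_jf(\rho_j).$$

For $j\ge1$ take $A_j=f(\lambda_j)$ and $B_j=u_jf(\rho_j)$. This gives (1). ∎

## 4. One crossing

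For $0\le j\le N$, let $D_j$ be the part of the oriented diagram of $K$ formed by the left caps and the first $j$ crossings. It has four ends. Label ends $1,2,3$ by $\lambda_j,v_j,\rho_j$.

For a vertex $x$ of $T_j$, form a link $K_j(x)$ as follows. Join the end labelled $x$ to end 4, and join the other two ends to each other, using semicircles on the right.

| $x$ | $\lambda_j$ | $v_j$ | $\rho_j$ |
|---|---|---|---|
| closing arcs | $(14)(23)$ | $(13)$ crossing once over $(24)$ | $(12)(34)$ |

A crossing $R$ followed by $(12)(34)$ is exactly the middle closure. So is a crossing $L$ followed by $(14)(23)$. Therefore

$$K=K_N(v_N),\qquad K_{j+1}(v_j)=K_j(v_j).\tag{2}$$

**Lemma 2.** *In every $D_j$, the two ends with good labels point right and the other two ends point left.*

*Proof.* By (P), passing from $T_j$ to $T_{j+1}$ exchanges the classes in positions 2 and 3 if $w_j=R$, and in positions 1 and 2 if $w_j=L$. The crossing $w_j$ does the same to the strands. So the class of the label is constant along each of the three upper strands.

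Number the strands by their positions at the far left. Strands $1,2,3$ then have classes $\frac01,\frac11,\frac10$. By convention strand 3 runs right, so strand 4 runs left. Exactly one of strands 1 and 2 runs left, and we must show that it is the bad one.

In $K=K_N(v_N)$, the strand with the class of $p/q$ is joined on the right to strand 4, so it runs right. If $q$ is odd, this is the good one of strands 1 and 2, and we are done. If $q$ is even, it is strand 3. Then $K$ has two components, and by convention strand 2, of the bad class $\frac11$, runs left. ∎

Thus $K_j(x)$ inherits an orientation from $D_j$ whenever $x$ is good.

If $x$ is a good vertex of both $T_j$ and $T_{j+1}$, then $K_j(x)$ and $K_{j+1}(x)$ are the same oriented link. For $x=v_j$ this is (2). For the other common vertex, the closure turns the new crossing into a removable curl. We may therefore write $\Delta(x)$ for the Alexander polynomial of $K_j(x)$.

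**Lemma 3.** *Let $j\ge1$, write $T_j=(\lambda,v,\rho)$, and let $o$ be the vertex dropped from $T_{j-1}$. Then*

$$\Delta(v)=\begin{cases}\Delta(o)-z\,\Delta(\rho)&\text{if $\lambda$ is bad},\\ \Delta(o)+z\,\Delta(\lambda)&\text{if $\rho$ is bad}.\end{cases}\tag{3}$$

*Proof.* Apply the skein relation to the crossing of the two closing arcs of $K_j(v)$.

*Sign.* The under-arc leaves end 2 rightwards. The over-arc runs up from end 3 to end 1 if $\lambda$ is bad, and down if $\rho$ is bad. So the crossing is negative in the first case and positive in the second.

*Smoothing.* The oriented smoothing is a closure of $D_j$ without crossings that respects the orientation. By Lemma 2 it is $K_j(\rho)$ in the first case and $K_j(\lambda)$ in the second.

*Switching.* After the switch, the strand through end 2 is on top both at this crossing and at the last crossing of $D_j$. A second Reidemeister move removes both crossings. That strand then joins the end $o$ of $D_{j-1}$ to end 4, so the result is $K_{j-1}(o)$. ∎

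## 5. Proof of Theorem B

Substitute $y_j=-s^{2\chi_j}$. Give the three vertices of $T_j$, in order, the *weights*

$$c_j\cdot(A_j,\ -A_j-B_j,\ B_j),$$

where

$$c_0=t_1s^{(t_1-1)/2},\qquad c_j=\pm s^{-\chi_j}c_{j-1}.$$

The sign is $+$ if $w_{j-1}=R$ and $-$ if $w_{j-1}=L$. The three weights sum to zero.

Use the notation of Lemma 3, and let $\lambda,\rho,o$ have weights $\alpha,\beta,-\alpha-\beta$ in $T_{j-1}$. For either letter, (1) says that the weights of $\lambda,v,\rho$ in $T_j$ are

$$s^{-\chi_j}\alpha,\qquad -s^{-\chi_j}\alpha-s^{\chi_j}\beta,\qquad s^{\chi_j}\beta.\tag{4}$$

We prove the following by induction on $j$.

> $(*)$ Read the triple $T_j$ cyclically, starting after its bad vertex. At the first good vertex, $\Delta$ is $s$ times the weight. At the second, $\Delta$ equals the weight.

**Base.** The three closures of $D_0$ are an unknot, an unknot and a two-component unlink, with polynomials $1,1,0$. If $\frac11$ is bad, the weights are $(1,-1,0)$. If $\frac01$ is bad, they are $(-s^{-1},s^{-1},0)$. In both cases $(*)$ holds.

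**Step.** The triple $T_{j-1}$ is $(\lambda,\rho,o)$ or $(o,\lambda,\rho)$. These have the same cyclic order, so the letter $w_{j-1}$ plays no further role. There are three possibilities.

| bad | $\chi_j$ | $(*)$ for $T_{j-1}$ says | $(*)$ for $T_j$ requires, by (4) |
|---|---|---|---|
| $o$ and $v$ | $-1$ | $\Delta(\lambda)=s\alpha,\quad\Delta(\rho)=\beta$ | $\Delta(\rho)=\beta,\quad\Delta(\lambda)=s\alpha$ |
| $\lambda$ | $+1$ | $\Delta(\rho)=s\beta,\quad\Delta(o)=-\alpha-\beta$ | $\Delta(v)=-\alpha-s^2\beta,\quad\Delta(\rho)=s\beta$ |
| $\rho$ | $+1$ | $\Delta(o)=-s\alpha-s\beta,\quad\Delta(\lambda)=\alpha$ | $\Delta(\lambda)=\alpha,\quad\Delta(v)=-s^{-1}\alpha-s\beta$ |

Only the two values of $\Delta(v)$ need checking. They follow from (3):

$$(-\alpha-\beta)-z\,s\beta=-\alpha-s^2\beta,\qquad (-s\alpha-s\beta)+z\,\alpha=-s^{-1}\alpha-s\beta .$$

This proves $(*)$.

**Conclusion.** By Lemma 1, the vertex $v_N$ has weight $-c_NF$, where

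$$c_N=t_1(-1)^\ell s^{(t_1-1)/2-\sum_j\chi_j}.$$

It is the first good vertex of $T_N$ if $\theta=-1$, and the second if $\theta=1$. So (2) and $(*)$ give $\Delta_K=-s^{(1-\theta)/2}c_NF$, which is Theorem B. ∎

## 6. Proof of Theorem A

It remains to compare the constants in the two theorems.

**The sign.** We have $\ell=\sum_{k\text{ even}}a_k$ if $n$ is odd, and $\ell$ is one less if $n$ is even. Hence $-t_1(-1)^\ell=\epsilon$.

**The specialization.** The triangles of $\Phi_k$ share a vertex $P_k$, namely their $\lambda$ if $k$ is odd and their $\rho$ if $k$ is even. Put $P_0=\frac11$, $P_1=\frac01$ and $P_{n+1}=p/q$. Then the bottom edge of $\Phi_k$ is $\{P_{k-1},P_k\}$, and $P_{k+1}$ is the apex at the end of the $k$-th block.

Let $b_k=1$ if $P_k$ is bad and $b_k=0$ otherwise. Consecutive $P_k$ are adjacent, so they are never both bad. The apexes in $\Phi_k$ arise from $P_{k-1}$ by repeatedly taking the mediant with $P_k$. This gives three types of fan.

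| type | condition | successive $\chi_j$ in $\Phi_k$ |
|---|---|---|
| I | $P_k$ is bad | $+,+,+,\dots$ |
| II | $P_{k-1}$ is bad | $+,-,+,\dots$ |
| III | both are good | $-,+,-,\dots$ |

(a) *The index $k$ is marked exactly in type III.* An edge of the Seifert path has two good ends. Conversely, let $\Phi_k$ have type III, with first triangle $T_j$. Then $j>1$, since the base of $T_1$ has a bad end. Also $j<N$, since $v_j$ is bad. The path must meet the base $\{P_k,v_j\}$ of $T_{j+1}$ on its way down, so it passes through $P_k=v_{j-1}$. From there it goes to the good end of the base of $T_{j-1}$, which is $P_{k-1}$.

(b) *Put $\sigma_k=(-1)^{k-1+b_k}$. Then $\Phi_k$ lies left of the path if $\sigma_k=-1$, and right of it if $\sigma_k=1$.* The path avoids bad vertices, so each triangle lies on the same side as its bad vertex. In type I that vertex is $P_k$, which is on the left boundary for odd $k$ and on the right boundary for even $k$. In types II and III it is another vertex of the fan, different from $p/q$, and so lies on the opposite boundary.

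By (a) and (b), the three cases in the definition of $e_j$ are types III, I and II, in that order. The table now gives $e_j=\chi_j$.

**The exponent.** We have $\sigma_1=t_1$. For $k\ge2$, the equality $\sigma_k=-\sigma_{k-1}$ holds exactly when $b_k=b_{k-1}$, that is, in type III. So $t_k=\sigma_k$ by (a). Applying (b) to $T_N$ gives $t_n=\theta$. Moreover $t_k=(-1)^k$ exactly in type I.

Let $E_k$ be the sum of the $\chi_j$ over $\Phi_k$. An alternating sum of signs is determined by its first and last terms, and the last apex of $\Phi_k$ is $P_{k+1}$. For $k\ge2$ we obtain:

| type | $b_k$ | $d(k)$ | $E_k$ | $\frac12(t_k-t_{k-1})$ |
|---|---|---|---|---|
| I (so $b_{k+1}=0$) | $1$ | $a_k-1$ | $a_k$ | $0$ |
| II | $0$ | $1$ | $1-b_{k+1}$ | $0$ |
| III | $0$ | $t_k$ | $-b_{k+1}$ | $t_k$ |

In every row,

$$d(k)-E_k=(b_{k+1}-b_k)+\tfrac12(t_k-t_{k-1}).$$

The fan $\Phi_1$ has type I, with $E_1=a_1-1$ and $b_2=0$, or type II, with $E_1=1-b_2$. This includes the empty fan, for which $P_2=\frac11$. In both cases $d(1)-E_1=b_2$. Summing over $k$ and using $b_{n+1}=0$ gives

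$$\sum_{k=1}^n d(k)=\sum_{j=1}^N\chi_j+\tfrac12(\theta-t_1).$$

Thus $d$ is the exponent of $t$ in Theorem B, and Theorem A follows. ∎

**Example.** For $p/q=3/5$ with $(a_1,a_2,a_3)=(1,1,2)$, the word is $RLRR$. Lemma 1 gives $F=(1+y_1)(1+y_3)+y_1y_2y_3$. The apexes $v_1,v_2,v_3$ are $\frac12,\frac23,\frac35$, and only $\frac23=\rho_3$ is bad. So $\chi=(1,-1,1)$, $t_1=-1$, $\theta=1$ and $\ell=1$. Theorem B gives $-t^{-1}(1-3t+t^2)$, the Alexander polynomial of the figure-eight knot.
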